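# Exact surgery formulas for the SL(2,ℂ) Casson invariants and Floer cohomology of arbitrary knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boden and Curtis found the growth rate of the SL(2,ℂ) Casson invariant under surgery on a knot with reduced character scheme. We prove an exact surgery formula for every knot and all but finitely many slopes. The formula also holds for invariants that count higher-dimensional components, and it lifts to the Abouzaid–Manolescu Floer cohomology groups over ℤ. We construct knots in $S^3$ for which the Boden–Curtis growth formula is false without its hypothesis. These knots disprove the Le–Tran conjecture that character schemes of knots in $S^3$ are reduced.

## 1. Introduction

Let $G=SL(2,\mathbb C)$, and let $\mathcal X(Y)$ be the scheme of irreducible $G$-characters of $\pi_1Y$. The multiplicity $\operatorname{mult}(X)$ of an irreducible component $X$ of a scheme $Z$ is the length of the local ring at its generic point. Put
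$$\lambda_d(Z)=\sum_{\dim X=d}\operatorname{mult}(X),\qquad \lambda^+(Z)=\sum_d\lambda_d(Z).$$

For a closed oriented 3-manifold $Y$, a Heegaard splitting presents $\mathcal X(Y)$ as an intersection of two smooth complex Lagrangians. We study the following invariants.

- Curtis's Casson invariant $\lambda(Y)$ [Cu] counts the isolated intersection points with multiplicity. Thus $\lambda(Y)=\lambda_0(\mathcal X(Y))$.
- The numbers $\lambda_d(Y)$ and $\lambda^+(Y)$ are defined from $\mathcal X(Y)$ in the same way.
- The Floer cohomology $HP^*(Y)$ of Abouzaid and Manolescu [AM] is the hypercohomology of Bussi's perverse sheaf [Bu] on the intersection.
- The full Casson invariant $\lambda^P(Y)$ is the Euler characteristic of $HP^*(Y)$. It equals $\chi(\mathcal X(Y),\nu)$, the Euler characteristic weighted by Behrend's function [Be].

Let $M$ be a compact connected oriented 3-manifold with torus boundary, and write $\mathcal X=\mathcal X(M)$. Fix a basis $\alpha,\beta$ of $\pi_1\partial M$. For a knot in a homology sphere, take the meridian and longitude. Write $M(\gamma)$ or $M(p/q)$ for the filling along $\gamma=\alpha^p\beta^q$. "Almost all" means all but finitely many.

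### Previous results

- Curtis [Cu] proved an exact formula for $\lambda(M(p/q))$ for *small* knots and admissible slopes. Its correction term depends only on the parity of $p$.
- Boden and Curtis [BC2] proved that $\lambda(M(p/q))/q\to\frac12\deg_m\widehat A$ when the character scheme of $M$ is *reduced*. Here $\widehat A$ is the Boyer–Zhang polynomial. They left two problems open: to find a complete surgery formula, and to find a surgery formula and an $A$-polynomial for an invariant that includes higher-dimensional components.
- Neithalath [Ne] computed $HP^*$ for most surgeries on small knots, and with $\mathbb Z/2$ coefficients for the granny and square knots.
- Marché and Maurin [MM] proved that almost all fillings have finite reduced character scheme. Their hypotheses include reducedness for $M$ and properness of restriction to the boundary.
- Le and Tran [LT, Conjecture 2] conjectured that the character scheme of every knot in $S^3$ is reduced. Non-reduced examples are known for other 3-manifolds [KM, HP, De].

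### New results

Let $\mathbb T=(\mathbb C^*)^2$, with points $z=(m,\ell)$, involution $\iota(z)=z^{-1}$, and 2-torsion subgroup $\mathbb T[2]$. Write $[z]$ for the class of $z$ in $\mathbb T/\iota$. The eigenvalues of $\alpha,\beta$ define a morphism $r:\mathcal X\to\mathbb T/\iota$.

The closure of $r(\mathcal X)$ has dimension at most one (Lemma 1). Let $\mathcal A\subset\mathbb T$ be its preimage, and let $C_1,\dots,C_k$ be the preimages of its one-dimensional components. Let $A_j(m,\ell)$ be the squarefree equation of $C_j$, not divisible by $m$ or $\ell$. Then $\prod A_j$ is the $A$-polynomial of [CCGLS], without the contribution of the abelian characters. Put
$$F_\gamma=\{m^p\ell^q=1\},\qquad \|\gamma\|_j=\max(qa-pb)-\min(qa-pb),$$
where $m^a\ell^b$ ranges over the monomials of $A_j$.

A component $X$ of $\mathcal X$ *lies over* $C_j$ if $r(X)$ is dense in $C_j/\iota$. In that case let $\delta(X)$ be the number of irreducible components of a general fibre of $X\to C_j/\iota$. When $X$ is a curve, this is the degree.

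**Theorem A.** For every $M$ there is a finite $\iota$-invariant set $S$ of torsion points of $\mathbb T$ with the following properties.

**(1)** There are finitely generated graded abelian groups $H_1,\dots,H_k$ and $H_{[z]}$, for $z\in S$, such that for almost all slopes $\gamma$,
$$HP^*(M(\gamma))\cong\bigoplus_jH_j^{\oplus n_j(\gamma)}\ \oplus\bigoplus_{[z]\in(S\cap F_\gamma)/\iota}H_{[z]},$$
where
$$n_j(\gamma)=\frac12\Big(\|\gamma\|_j-\sum_{z\in S\cap F_\gamma}\operatorname{mult}_zC_j\Big).$$

**(2)** Let $I$ be one of $\lambda_d,\lambda^+,\lambda^P$. There are constants $c_z(I)\in\frac12\mathbb Z$ such that for almost all $\gamma$,
$$I(M(\gamma))=\frac12\sum_jw_j(I)\,\|\gamma\|_j-\sum_{z\in S\cap F_\gamma}c_z(I).$$

**(3)** The weights are
$$w_j(\lambda_d)=\sum_{\substack{X\text{ over }C_j\\ \dim X=d+1}}\operatorname{mult}(X)\,\delta(X),\qquad w_j(\lambda^+)=\sum_dw_j(\lambda_d),$$
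$$w_j(\lambda^P)=\chi(H_j)=-\chi\big(r^{-1}[z],\nu_{\mathcal X}\big)\quad\text{for general }z\in C_j.$$

No smallness, reducedness or admissibility is assumed. The set $S\cap F_\gamma$ depends only on $(p,q)$ modulo a fixed integer, so the correction terms are periodic.

Define $A^I=\prod_jA_j^{w_j(I)}$, allowing a rational function when $I=\lambda^P$. The polynomial $\widehat A$ is obtained from $A^\lambda$ by replacing every $\operatorname{mult}(X)$ by 1.

**Corollary B.** Let $K$ be any knot in an integral homology sphere, and let $I$ be as above.

1. For fixed $p\ne0$ and large $q$ prime to $p$, the difference $I(M(p/q))-\frac q2\deg_mA^I$ is periodic in $q$. In particular,
$$I'(K):=\lim_{q\to\infty}\frac{I(M(p/q))}q=\frac12\deg_mA^I.$$
2. The formula $\lambda'(K)=\frac12\deg_m\widehat A$ holds if and only if every one-dimensional component of $\mathcal X$ on which $\operatorname{tr}\beta$ is nonconstant has multiplicity one.
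3. The invariant $(\lambda^+)'$ detects the unknot in $S^3$.
4. The generic sheaf-theoretic Casson–Lin invariant of [CM, CN] equals $\deg_\ell A^{\lambda^P}$.

Both $\lambda^+$ and $\lambda^P$ agree with $\lambda$ when $\mathcal X(Y)$ is finite. So, up to finitely many slopes for each knot, these results solve both problems of [BC2]. The next two results show that the multiplicities and the periodic terms are needed.

**Theorem C.** For every sufficiently large multiple $n$ of 3, there is a knot $K_n\subset S^3$ whose character scheme has a generically non-reduced curve component, and
$$\lambda'(K_n)-\tfrac12\deg_m\widehat A_{K_n}\ \ge\ 8n-6.$$

**Proposition D.** For $K=T(2,3)\#T(5,7)$ and $q\ge1$,
$$\lambda(M(1/q))=213q-13-12\cdot\mathbf 1_{q\equiv5\ (6)}-12\cdot\mathbf 1_{q\equiv6\ (35)}.$$

Thus the difference $\lambda(M(1/(q+1)))-\lambda(M(1/q))$, which defines the knot invariant for small knots, need not stabilise.

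**Method.** We split $\mathcal X(M(p/q))$ into pieces indexed by the points $z\in\mathcal A\cap F_\gamma$. Although the curves $F_\gamma$ have unbounded degree, the pieces form finitely many algebraic families in $(z,t)$, where $t=p/q$ is treated as a complex variable (§2). Their invariants are generically constant (§§3–4). A height argument then shows that, for almost all slopes, the non-generic pieces lie over a fixed finite set of torsion points.

## 2. The local pieces

The scheme of irreducible representations is a principal $PGL_2$-bundle over the scheme of irreducible characters. So conjugation-invariant conditions on representations define subschemes, or complex subspaces, of the latter. We use the following standard consequence of Poincaré duality.

**Lemma 1.** Consider a holomorphic family, parametrised by a manifold, of $G$-representations of a compact oriented 3-manifold $N$. The pullbacks of the Goldman 2-forms of the components of $\partial N$ sum to zero. Where the eigenvalue pair of a torus component is outside $\mathbb T[2]$, that component contributes a nonzero constant times $d\log m\wedge d\log\ell$.

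Indeed, the image of $H^1(N;\operatorname{Ad}\rho)$ in $H^1(\partial N;\operatorname{Ad}\rho)$ is isotropic, and on such a torus only the diagonal summand of $\operatorname{Ad}\rho$ has cohomology.

In particular $\dim\mathcal A\le1$. Taking a power of a function that vanishes on $r(\mathcal X)$, we obtain a nonzero $\iota$-invariant Laurent polynomial $\Phi$ with $r^*\Phi=0$ **on the scheme** $\mathcal X$.

Suppose $\Phi$ has $N$ monomials $m^a\ell^b$. Let $\Theta\subset\mathbb Q$ be the finite set of $t$ for which two of the numbers $a-tb$ coincide. For $z=(m,\ell)$ and $t\in\mathbb C\setminus\Theta$, the function
$$\Phi_{z,t}(s)=\Phi(me^s,\ell e^{-ts})$$
is a nontrivial combination of $N$ distinct exponentials. By the Vandermonde determinant,
$$\operatorname{ord}_{s=0}\Phi_{z,t}<N.\tag{1}$$
It follows that for $p/q\notin\Theta$, every level set of $m^p\ell^q$ meets $\mathcal A$ in a finite set.

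Write $\hat m=\operatorname{diag}(m,m^{-1})$. Let $\mathfrak z\subset\mathfrak{sl}_2$ be the centraliser of $\hat m$ and $\hat\ell$. For small $\epsilon>0$, define
$$Q_{z,t}=\big\{g(\hat me^U,\ \hat\ell e^{-tU})g^{-1}:\ g\in G,\ U\in\mathfrak z,\ |\det U|<\epsilon\big\}\subset G^2.$$
The eigenvalue pair of such a point is $(me^s,\ell e^{-ts})$, where $s^2=-\det U$. We have $Q_{z^{-1},t}=Q_{z,t}$. There are two cases.

- Suppose $z\notin\mathbb T[2]$. For a small neighbourhood $O$ of $z$, the complex space of commuting pairs with eigenvalue pair in $O$ is $G/D\times O$, where $D$ is the diagonal torus. Indeed, some word in the pair has distinct eigenvalues. It can be diagonalised locally in any family, reduced or not, and matrices commuting with it are then diagonal. Hence $Q_{z,t}\cong G/D\times\{|s|^2<\epsilon\}$.
- Suppose $z\in\mathbb T[2]$. Then $Q_{z,t}$ is a graph over an open subset of $G$, isomorphic to the star-shaped domain $\{|\det U|<\epsilon\}\subset\mathfrak{sl}_2$.

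In both cases $Q_{z,t}$ is a simply connected three-dimensional submanifold. Let $Z_{z,t}$ be the complex subspace of $\mathcal X$ defined by $(\rho(\alpha),\rho(\beta))\in Q_{z,t}$.

**Lemma 2.**

(a) For $t\notin\Theta$ and small $\epsilon$, the space $Z_{z,t}$ is a closed subscheme of $\mathcal X$. It is supported in $r^{-1}[z]$ and is independent of $\epsilon$.

(b) Let $B\subset\mathbb T\times(\mathbb C\setminus\Theta)$ be an irreducible variety. After replacing $B$ by a dense open subset, there is a closed subscheme $Z\subset\mathcal X\times B$ that agrees, analytically locally over $B$, with the complex space $\{(\rho,b):(\rho(\alpha),\rho(\beta))\in Q_b\}$.

(c) If $t=p/q\notin\Theta$ and $a\in\mathbb C^*\setminus\{\pm1\}$, then, as schemes,
$$\mathcal X(M(\gamma))=\coprod_{[z]\in(\mathcal A\cap F_\gamma)/\iota}Z_{z,t},\qquad \{\operatorname{tr}\gamma=a+a^{-1}\}=\coprod_{\substack{z\in\mathcal A\\ m^p\ell^q=a}}Z_{z,t}.$$

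*Proof.* We prove (b). The same argument with $B$ a point gives (a).

Shrink $B$ so that it is smooth, the order in (1) is constant, and $z$ lies in $\mathbb T[2]$ either everywhere or nowhere. Locally on $B$, choose $\epsilon$ so that $\Phi_b(s)$ is a power of $s$ times a unit on $|s|^2<\epsilon$.

Suppose $z\notin\mathbb T[2]$. The identity $r^*\Phi=0$ forces $s^N=0$ on our complex space. The space is therefore
$$Z=\mathcal X\times_{\mathbb T/\iota}\big(B\times\operatorname{Spec}\mathbb C[s]/(s^N)\big),$$
where the second factor maps by $(z,t,s)\mapsto[me^s,\ell e^{-ts}]$. The exponentials are truncated, so this map is algebraic. It embeds the second factor as a closed subscheme of $B\times\mathbb T/\iota$. Hence $Z$ is closed in $\mathcal X\times B$.

Suppose $z\in\mathbb T[2]$. Then $\Phi_b$ is even in $s$, so it is a function of $\det U$, and $r^*\Phi=0$ forces $(\det U)^N=0$. Put $u=m\rho(\alpha)=e^U$. Since $\operatorname{tr}u-2$ is a unit times $\det U$, our space is defined by
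$$(\operatorname{tr}u-2)^N=0,\qquad \ell\rho(\beta)=\exp(-t\log u).$$
By the identity $(u-1)^2=(\operatorname{tr}u-2)u$, the first equation gives $(u-1)^{2N}=0$. The logarithm and exponential are therefore finite sums, and the equations are algebraic in $(\rho,t)$.

For (c), the commuting pairs that kill $\gamma$ form a smooth scheme isomorphic to $G$. If $z\in F_\gamma$, this scheme contains $Q_{z,t}$, which is open in it because both have dimension three.

Moreover, $Q_{z,t}$ contains every pair that kills $\gamma$ and has character $[z]$. This is clear for $z\notin\mathbb T[2]$. Otherwise the pair is $(me^U,\ell e^V)$, with $U,V$ commuting nilpotent matrices and $pU+qV=0$. This proves the first decomposition.

The second follows from the description $G/D\times O$. There $\operatorname{tr}\gamma-a-a^{-1}$ is a unit times $m^p\ell^q-a$. ∎

## 3. Heights and general fibres

The next lemma adapts the use of heights in [MM].

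**Lemma 3.** Let $\Gamma\subset\mathcal A\times\mathbb C$ be an irreducible curve not of the form $\{z\}\times\mathbb C$. For almost all slopes, there is no $z\in F_\gamma$ with $(z,p/q)\in\Gamma$.

*Proof.* Suppose such points exist for infinitely many slopes, which we may take outside $\Theta$. They are algebraic points, because $\mathcal A\cap F_\gamma$ is finite and defined over $\mathbb Q$. Hence $\Gamma$ is defined over $\overline{\mathbb Q}$, and $t$ is nonconstant on it.

On $\Gamma$, each of $m,\ell$ therefore satisfies a nonzero polynomial equation with coefficients in $\mathbb Z[t]$. Put $|\gamma|=\max(|p|,|q|)$. At our points, $m$ and $\ell$ have bounded degree over $\mathbb Q$, and their logarithmic Weil heights are $O(\log|\gamma|)$.

Since $z\in F_\gamma$ and $p,q$ are coprime, $z=(u^q,u^{-p})$ for some $u\in\mathbb Q(m,\ell)$. So $u$ has bounded degree, and its height satisfies
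$$|\gamma|\,h(u)=\max(h(m),h(\ell))=O(\log|\gamma|).$$
Thus $h(u)\to0$. By the theorems of Northcott and Kronecker, $u$ is eventually a root of unity of bounded order. Then $z$ lies in a finite set. But $\Gamma\to\mathcal A$ has finite fibres, a contradiction. ∎

We recall Behrend's function. Embed $Z$ locally in a smooth variety, with normal cone $\pi:C\to Z$. Then
$$\nu_Z=\sum_{C'}(-1)^{\dim\pi(C')}\operatorname{mult}(C')\,\delta(C')\operatorname{Eu}_{\pi(C')}.\tag{2}$$
The sum is over the components of $C$, and $\operatorname{Eu}$ is the local Euler obstruction. The factor $\delta(C')$ is the number of irreducible components of a general fibre of $C'\to\pi(C')$. We include it so that components are counted étale locally. It equals 1 for Lagrangian intersections, where the $C'$ are conormal varieties.

**Lemma 4.** Let $Z\to B$ be a morphism of schemes of finite type, with $B$ a smooth irreducible variety of dimension $e$. For $b$ in a dense open subset of $B$:

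(a) The components of $Z_b$ are the components of the fibres $X_b$, where $X$ ranges over the components of $Z$ that dominate $B$. Each comes from exactly one $X$, and has dimension $\dim X-e$ and multiplicity $\operatorname{mult}(X)$.

(b) $\nu_{Z_b}=(-1)^e\,\nu_Z|_{Z_b}$.

(c) The numbers $\lambda_d(Z_b)$ and $\chi(Z_b,\nu_{Z_b})$ are constant.

*Proof.* (a) Let $\mathcal N$ be the nilradical. Choose a dense open $Z^\circ\subset Z$ on which $Z_{\rm red}$ is smooth and every $\mathcal N^i/\mathcal N^{i+1}$ is locally free over $Z_{\rm red}$. The sum of their ranks is the multiplicity.

Shrink $B$ so that all components dominate it, $Z^\circ_{\rm red}\to B$ is smooth, and $Z^\circ_b$ is dense in $Z_b$. The sheaves $\mathcal N^i/\mathcal N^{i+1}$ on $Z^\circ$ are now flat over $B$. So the filtration restricts to every fibre with the same ranks.

(b) We may assume that $Z$ is closed in $\mathbb A^n\times B$. By generic flatness of the associated graded algebra, the normal cone of $Z_b\subset\mathbb A^n$ is $C_b$ for general $b$. Apply (a) to $C$.

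Let $V=\pi(C')$. By counting dimensions, every component of a general $C'_b$ dominates a component of $V_b$. Over each component of $V_b$, the numbers $\delta$ of these components add up to $\delta(C')$, since both count the components of the same fibre. Finally, a general $\mathbb A^n\times\{b\}$ is transverse to a Whitney stratification of $V$, so $\operatorname{Eu}_V|_{V_b}=\operatorname{Eu}_{V_b}$. Substitution in (2) gives (b).

(c) The number of components of $X_b$ is generically constant. So is the fibrewise Euler integral of the constructible function $\nu_Z$. ∎

## 4. Floer cohomology in families

This section is needed only for the statements about the groups $HP^*$ and $H_j$.

A spin Lagrangian is a complex Lagrangian with a square root of its canonical bundle. For two such Lagrangians, Bussi [Bu, §2] defines a perverse sheaf $P_{L,L'}$ on $L\cap L'$. A local polarisation transverse to both identifies $L'$ with the graph of $df$, for a function $f$ on an open subset of $L$. In this chart, $P_{L,L'}$ is the sheaf of vanishing cycles of $f$, twisted by a sign local system determined by the spin structures. We recall the gluing maps in Step 4 below.

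**Proposition 5.** Let $L$ be a smooth irreducible variety, embedded as a spin Lagrangian in a complex symplectic manifold. Let $B$ be a smooth irreducible variety, and let $Z\subset L\times B$ be a closed subscheme.

Suppose $B$ is covered by balls $B'$, each carrying a holomorphic family of spin Lagrangians $L_b$ whose total space meets $L\times B'$ in the complex space $Z|_{B'}$. Suppose these families agree near $Z$ on overlaps. Then, on a dense Zariski open subset of $B$, the graded group $\mathbb H^*(Z_b,P_{L,L_b})$ is finitely generated and has constant isomorphism type.

*Proof.* **Step 1: stratification.** Let $\pi$ be the normalised blow-up of $L\times B$ along $Z$. Let $E_i$ be the components of its exceptional divisor, and put $V_i=\pi(E_i)$. If $Z=L\times B$, omit the blow-up. The functions $f$ below are then zero, and claim (3) is trivial.

Choose an algebraic Whitney stratification of $Z$ in which each $V_i$ is a union of strata. We take it to satisfy Verdier's condition (w), which is equivalent to the $\mu$-condition of [KS]. By generic smoothness and Verdier's generic triviality theorem [Ve], we can shrink $B$ so that:

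- every $E_i$ dominates $B$;
- every stratum submerses onto $B$;
- $Z\to B$ is locally trivial as a stratified topological space.

We show that this open subset of $B$ works.

**Step 2: Thom's condition.** Near a point of $Z$, choose a polarisation. Then $L_b$ is the graph of $d_yf$ for a holomorphic function $f(y,b)$, and the ideal of $Z$ is $J=(\partial f/\partial y_i)$.

The function $f$ is locally constant on each $Z_b$. Our point has a neighbourhood in $Z$ with connected fibres over $B$, and its stratum has a local holomorphic section $\sigma$ through it. Subtracting $f(\sigma(b))$, we arrange that $f$ vanishes on the set $Z$. We claim:
$$\text{every limit of covectors }c\,df\ (c\in\mathbb C)\text{ at a point of }Z\text{ is conormal to its stratum.}\tag{3}$$

The computation is the one behind Teissier's idealistic Bertini theorem. Near a general point of $E_i$, choose coordinates $(x,b,w)$ on the blow-up with $E_i=\{x=0\}$. There $J$ generates an ideal $(x^a)$, and $f\circ\pi$ is a unit times $x^k$ for some $k\ge1$.

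By the chain rule, $\partial_x(f\circ\pi)\in(x^a)$. Hence $a\le k-1$. For each coordinate vector field $v$ in the variables $b,w$, it follows that
$$\langle df,d\pi(v)\rangle=v(f\circ\pi)\in(x^{a+1}).\tag{4}$$
Taking $v=\partial/\partial b_l$ shows that $(\partial f/\partial b_l)\circ\pi\in(x^a)$.

Let $\xi$ be the covector $df$, evaluated along $\pi$ and divided by a local generator of the ideal generated by $J$. We have shown that $\xi$ has no pole along any $E_i$. By normality it is holomorphic. It is nowhere zero, since its $y$-components generate the unit ideal.

By (4), at a general point of $E_i$ the covector $\xi$ annihilates $d\pi(TE_i)=TV_i$. By continuity, $\xi$ lies in the conormal variety of $V_i$ at every point of $E_i$. Since $\pi$ is proper, every limit in (3) is a multiple of such a value of $\xi$. Whitney's condition (a) now gives (3).

**Step 3: local sheaves.** Put
$$\mathcal K=R\Gamma_{\{\operatorname{Re}f\ge0\}}\mathbb Z,\qquad \phi=\mathcal K|_Z[\dim L].$$
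Then $\phi[\dim B]$ is the perverse sheaf of vanishing cycles of $f$. At points of $Z$, the microsupports of $\mathcal K$ and $\phi$ consist of limits of the kind in (3), by the standard estimates of [KS, §§6.4, 8.6]. This has two consequences.

First, the cohomology sheaves of $\phi$ are locally constant on the strata [KS, Proposition 8.4.1].

Second, the strata submerse onto $B$, so each slice $L\times\{b\}$ is non-characteristic for $\mathcal K$ near $Z$. By [KS, Proposition 5.4.13], the natural map from $\phi|_{Z_b}$ to the sheaf of vanishing cycles of $f(\cdot,b)$ is an isomorphism.

**Step 4: gluing.** Bussi compares two polarisations by passing through a third that is transverse to both. So consider two transverse polarisations. Let $\theta_1$ be the Liouville form of the first, with zero section $L$. Let $\theta_2$ be that of the second, with zero section $L_b$. Write $\theta_1-\theta_2=d\tilde f$.

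On each leaf of the first polarisation, $\tilde f$ has a nondegenerate critical point lying on $L_b$. On each leaf of the second, it has one lying on $L$. The Morse lemma therefore writes $\tilde f$ in two ways as a generating function plus a sum of squares. Bussi's gluing map is the composite of the two resulting Thom–Sebastiani isomorphisms, with the signs absorbed by the sign local systems.

The Poincaré lemma and the Morse lemma hold with the holomorphic parameter $b$. The sign local systems extend over the family, because the spin structures do. The Thom–Sebastiani map is a cross product [Ma], so it commutes with restriction to slices. Performing the construction with parameters thus gives local isomorphisms between the twisted sheaves $\phi$ that restrict to Bussi's gluing maps on every fibre.

Restriction to a transverse slice is exact, up to shift, on perverse sheaves constructible for our stratification. So a morphism that vanishes on every fibre has zero image. Our local isomorphisms therefore agree on overlaps and satisfy the cocycle condition, because they do so on the fibres. Perverse sheaves form a stack, so we obtain a complex $P$ on $Z|_{B'}$. It is constructible for the stratification, and $P|_{Z_b}\cong P_{L,L_b}$.

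**Step 5: conclusion.** Shrink the ball $B'$ so that $Z|_{B'}\cong Z_{b_0}\times B'$ as a stratified space. The cohomology sheaves of $P$ are locally constant along the contractible factor $B'$. Hence the restriction
$$\mathbb H^*(Z|_{B'},P)\to\mathbb H^*(Z_b,P_{L,L_b})$$
is an isomorphism for every $b\in B'$ [KS, §2.7]. Since $B$ is connected, the isomorphism type is constant. Finite generation follows from constructibility for an algebraic stratification. ∎

### Application to fillings

Write $M=H\cup_\Sigma W$. Here $H$ is a handlebody of genus $g\ge4$, and $W$ is a collar of $\partial M$ with $g-1$ one-handles attached. The filling $W(\gamma)$ is a handlebody. By definition, $HP^*(M(\gamma))$ is computed from the Lagrangians $L=\mathcal X(H)$ and $L_\gamma=\mathcal X(W(\gamma))$ in $\mathcal X(\Sigma)$, with their unique spin structures [AM].

The group $\pi_1W$ is the free product of $\mathbb Z^2$ with a free group of rank $g-1$, and it is a quotient of $\pi_1\Sigma$. So
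$$L_{z,t}=(Q_{z,t}\times G^{g-1})^{\rm irr}/PGL_2$$
is a submanifold of $\mathcal X(\Sigma)$ of dimension $3g-3$. It has the following properties.

- It is Lagrangian, by Lemma 1 applied to $W$. The eigenvalue pair moves along a curve and is generically outside $\mathbb T[2]$.
- It is open in $L_\gamma$ when $t=p/q$ and $z\in F_\gamma$.
- It is simply connected. Indeed, $Q_{z,t}\times G^{g-1}$ is simply connected, and the reducible locus has complex codimension at least $g-2\ge2$.
- In each of the two cases of §2, the manifolds $L_{z,t}$ form a locally trivial family of a single diffeomorphism type. This is because the invariant lines of a pair in $Q_{z,t}$ depend only on its coordinate in $G/D$, or only on $U$.

The last three properties give every $L_{z,t}$ a unique spin structure, which extends locally over the family. By van Kampen's theorem, $L\cap L_{z,t}=Z_{z,t}$, also in families. Put
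$$H(z,t)=\mathbb H^*(Z_{z,t},P_{L,L_{z,t}}).$$
Bussi's construction is local, so Lemma 2(c) gives, for $p/q\notin\Theta$,
$$HP^*(M(\gamma))\cong\bigoplus_{[z]\in(\mathcal A\cap F_\gamma)/\iota}H(z,p/q).\tag{5}$$

## 5. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Call the numbers $\lambda_d(Z_{z,t})$ and $\chi(Z_{z,t},\nu)$, together with the isomorphism type of $H(z,t)$, the *data* of $(z,t)$. The data are invariant under $\iota$. By Lemma 2(b), Lemma 4 and Proposition 5, they are generically constant on every irreducible subvariety of $\mathcal A\times(\mathbb C\setminus\Theta)$.

The involution permutes the components of $C_j$ transitively. So there is a dense open set $B_j\subset C_j\times(\mathbb C\setminus\Theta)$ on which the data are constant. Let $H_j$ be the value of $H(z,t)$ there, and let $w_j(I)$ be the value of the numerical invariant $I$. Shrink $B_j$ so that, at each of its points:

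- $z$ is a smooth point of $\mathcal A$ outside $\mathbb T[2]$;
- the curve $s\mapsto(me^s,\ell e^{-ts})$ is transverse to $C_j$ at $s=0$.

The complements $(C_j\times\mathbb C)\setminus B_j$ lie in finitely many irreducible curves in $\mathcal A\times\mathbb C$. Choose a finite $\iota$-invariant set $S_0\subset\mathcal A$ containing the isolated points of $\mathcal A$ and every $z$ for which $\{z\}\times\mathbb C$ is one of these curves. Let $S$ be the set of torsion points of $S_0$.

A non-torsion point lies on at most one $F_\gamma$. Together with Lemma 3, this gives (i) below for almost all slopes $t=p/q$. Statements (ii) and (iii) exclude only finitely many more.

(i) For every $z\in(\mathcal A\cap F_\gamma)\setminus S$, the point $(z,t)$ lies in exactly one $B_j$.

(ii) For every $z\in S$, the data of $(z,t)$ take their generic value on $\{z\}\times\mathbb C$. Denote these values by $H_{[z]}$ and $I_z$.

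(iii) At each $z\in S\cap F_\gamma$, the curve $F_\gamma$ is tangent to no branch of any $C_j$. So its local intersection number with $C_j$ is $\operatorname{mult}_zC_j$.

Parametrise $F_\gamma$ by $u\mapsto(u^q,u^{-p})$. For almost all slopes, the monomials of $A_j(u^q,u^{-p})$ have distinct exponents. This Laurent polynomial then has $\|\gamma\|_j$ zeros in $\mathbb C^*$, counted with multiplicity.

By (i), the zeros outside $S$ are simple. By (iii), there are $2n_j(\gamma)$ of them. They form $n_j(\gamma)$ free orbits of $\iota$. Now (5) proves part (1).

The numerical invariants are additive over disjoint unions. So Lemma 2(c) proves part (2), with
$$c_z(I)=\frac12\sum_jw_j(I)\operatorname{mult}_zC_j-\frac{I_z}{\#\{z,z^{-1}\}}.$$

For part (3), choose $t=p/q\notin\Theta$ so that $B_j$ meets $C_j\times\{t\}$ in a dense subset. The function $m^p\ell^q$ is nonconstant on each component of $C_j$. By Lemma 2(c), for general $z\in C_j$ the scheme $Z_{z,t}$ is an open and closed part of a general fibre of $\operatorname{tr}\gamma:\mathcal X\to\mathbb C$. Its underlying set is $r^{-1}[z]$. Lemma 4(a) now gives $w_j(\lambda_d)$, and Lemma 4(b) gives $w_j(\lambda^P)$. Finally, $\chi(H_j)=w_j(\lambda^P)$, because the stalkwise Euler characteristic of Bussi's sheaf is Behrend's function. ∎

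If every component over $C_j$ is a curve, the general piece $Z_{z,t}$ is finite. Milnor's theorem on isolated critical points then gives $H_j=\mathbb Z^{w_j(\lambda)}$, in degree zero.

*Proof of Corollary B.* (1) For fixed $p$ and large $q$, the difference $\|\gamma\|_j-q\deg_mA_j$ is constant. Apply Theorem A(2).

(2) By Theorem A(3),
$$\lambda'(K)-\tfrac12\deg_m\widehat A=\frac12\sum_j\ \sum_{\substack{X\text{ over }C_j\\ \dim X=1}}(\operatorname{mult}(X)-1)\,\delta(X)\deg_mA_j.\tag{6}$$
All terms are nonnegative. Also, $\deg_mA_j>0$ exactly when $\operatorname{tr}\beta$ is nonconstant on $C_j$.

(3) Every $w_j(\lambda^+)$ is positive. Boden [Bo] proved that the $A$-polynomial of a nontrivial knot in $S^3$ has positive $m$-degree. For the unknot, $\mathcal X$ is empty.

(4) The Casson–Lin invariant is the Behrend-weighted Euler characteristic of a general fibre of $\operatorname{tr}\alpha:\mathcal X\to\mathbb C$. For general $a$, the line $m=a$ meets $C_j$ in $\deg_\ell A_j$ general points. By Lemma 4(b) and Theorem A(3), each contributes $w_j(\lambda^P)$. ∎

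## 6. Non-reduced knots: proof of Theorem C

The idea is to cut a two-dimensional component by a surgery relation that holds to second order along a curve.

**Representations of the granny knot.** The trefoil group is $\langle a,y\mid(ya)^2=y^3\rangle$, with meridian $a$ and longitude $y^3a^{-6}$. An irreducible representation sends the central element $y^3$ to $-1$, so it has $\operatorname{tr}y=1$ and $\operatorname{tr}(ya)=0$. For $m^2\ne1$, the irreducible representations with $a\mapsto\hat m$ are therefore exactly
$$y\mapsto Y(m,b)=\begin{pmatrix}\frac1{1-m^2}&b\\[2pt] \kappa/b&\frac{-m^2}{1-m^2}\end{pmatrix},\qquad \kappa=-\frac{m^4-m^2+1}{(1-m^2)^2},$$
with $b\ne0$ and $\kappa\ne0$.

The granny knot $K_0$ has group
$$\pi=\langle a,y,y'\mid(ya)^2=y^3,\ (y'a)^2=y'^3\rangle.$$
Define $\sigma_{m,b}$ by $a\mapsto\hat m$, $y\mapsto Y(m,1)$, $y'\mapsto Y(m,b)$. Put $c=yy'$. Matrix multiplication gives
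$$\operatorname{tr}\sigma_{m,b}(c)=-1+\kappa\,\frac{(b-1)^2}b,\qquad \frac{\partial}{\partial b}\Big|_{b=1}\operatorname{tr}\sigma_{m,b}(yay')=\kappa\,(m-m^{-1}).\tag{7}$$

**The knots.** Represent the conjugacy class of $c$ by a knot $J$ disjoint from $K_0$. Changing crossings of $J$ with itself does not change this class, so we may take $J$ to be unknotted in $S^3$. Its linking number with $K_0$ is 4.

Let $N$ be the exterior of $K_0\cup J$, and let $\alpha_J,\beta_J$ be the meridian and longitude of $J$. Surgery with coefficient $1/n$ on $J$ yields $S^3$. Let $K_n$ be the image of $K_0$, and let $\mathcal X_n$ be the scheme of irreducible characters of its exterior.

The group of $K_n$ is $\pi_1N/\langle\!\langle\alpha_J\beta_J^n\rangle\!\rangle$. When $3\mid n$, it surjects onto
$$\pi_1N/\langle\!\langle\alpha_J,\beta_J^3\rangle\!\rangle=\pi/\langle\!\langle c^3\rangle\!\rangle.$$

**A curve with excess tangent space.** Over any commutative ring, a $2\times2$ matrix of determinant 1 and trace $-1$ has cube 1. By (7), $\sigma_{m,b}$ therefore defines a representation of the group of $K_n$ modulo $(b-1)^2$.

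So the characters of the $\sigma_{m,1}$ form a curve in $\mathcal X_n$. Let $X_0$ be its closure. At each of these characters, both $\partial_m$ and $\partial_b$ give tangent vectors to $\mathcal X_n$. They are independent: $\operatorname{tr}a$ has nonzero derivative only along $\partial_m$, and $\operatorname{tr}(yay')$ has nonzero derivative along $\partial_b$. Hence the Zariski tangent space of $\mathcal X_n$ has dimension at least two along $X_0$.

**The curve is a component for large $n$.** It suffices to show that the character of $\sigma=\sigma_{2,1}$ is isolated in $\mathcal X_n\cap\{\operatorname{tr}a=5/2\}$. Then $\mathcal X_n$ has dimension at most one there.

On the subvariety $\{\operatorname{tr}a=5/2\}$ of $\mathcal X(N)$, the 2-form of the boundary torus of $K_0$ vanishes. By Lemma 1, the eigenvalue pairs of $(\alpha_J,\beta_J)$ on this subvariety satisfy a nonzero Laurent polynomial $\Psi$. This polynomial does not depend on $n$.

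Let $\rho$ be a representation of the group of $K_n$, close to $\sigma$, with $\operatorname{tr}\rho(a)=5/2$. Then $\rho(\beta_J)$ has an eigenvalue $\omega e^v$, where $\omega=e^{2\pi i/3}$ and $v$ is small. Since $\rho(\alpha_J)=\rho(\beta_J)^{-n}$ and $3\mid n$,
$$\Psi(e^{-nv},\omega e^v)=0.$$
For large $n$, the left side is a nontrivial combination of distinct exponentials in $v$, so its zeros are isolated. Hence $v=0$ when $\rho$ is close enough to $\sigma$.

It follows that $\rho(\beta_J)^3=1$ and $\rho(\alpha_J)=1$. Thus $\rho$ factors through $\pi$, and $\operatorname{tr}\rho(c)=-1$. Being close to $\sigma$, it is irreducible on both trefoil groups, so it is conjugate to some $\sigma_{2,b}$. By (7), $b=1$. This proves isolation.

Therefore $X_0$ is a one-dimensional component of $\mathcal X_n$. A component of multiplicity one is generically smooth as a scheme. The tangent space estimate thus gives $\operatorname{mult}(X_0)\ge2$.

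**Its boundary curve.** The representation $\sigma_{m,1}$ sends the longitude of $K_0$ to $\hat m^{-12}$. Surgery on $J$ changes the preferred longitude by $\pm4^2n$ meridians. So $X_0$ lies over the curve $\ell=m^{-12\pm16n}$, whose equation has $m$-degree at least $16n-12$. By (6),
$$\lambda'(K_n)-\tfrac12\deg_m\widehat A_{K_n}\ge8n-6.\qquad∎$$

## 7. A periodic correction: proof of Proposition D

We use the following standard facts about the torus knot $T(a,b)$.

- Its irreducible characters form $(a-1)(b-1)/2$ curves. The meridional trace identifies each curve with $\mathbb C$ minus two points. At the missing points, $m^2$ is a root of the Alexander polynomial.
- On each curve the longitude acts as $\eta\,\rho(\alpha)^{-ab}$, for a fixed sign $\eta$. For the trefoil, $\eta=-1$. For $T(5,7)$, each sign occurs on six curves.
- Its $1/q$-surgery is the Brieskorn sphere $\Sigma(a,b,abq-1)$, up to orientation. This has $(a-1)(b-1)(abq-2)/4$ irreducible characters, all reduced [BC1]. They satisfy $m^{abq-1}=\eta^q$ and $m^2\ne1$.

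For our two summands, these counts add up to $(3q-1)+(210q-12)=213q-13$.

Consider an irreducible representation of $\pi_1M(1/q)$. Suppose it is non-abelian on both summands. Conjugating one summand by the centraliser of the meridian preserves the boundary holonomy and gives a curve of characters. So the representation does not contribute to $\lambda$.

Otherwise it is irreducible on one summand and abelian on the other. It then corresponds to one of the $213q-13$ characters above. Let $\Delta$ be the Alexander polynomial of the summand on which it is abelian.

If $\Delta(m^2)\ne0$, the representation scheme of that summand is smooth at the abelian representation and locally consists of abelian representations. The character is then a reduced isolated point.

If $\Delta(m^2)=0$, the abelian representation deforms to non-abelian reducible ones with the same meridian and trivial longitude [CCGLS, §6]. The character is then not isolated. It remains to count these lost points.

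*Irreducible on $T(5,7)$.* Here $m^2$ must have order 6. This requires $6\mid35q-1$, that is, $q\equiv5\pmod6$. Then $q$ is odd, and six curves have the required sign. Each has two such points, with meridional traces $\pm\sqrt3$. We lose 12 points.

*Irreducible on the trefoil.* Here $m^2$ must have order 35. This requires $35\mid6q-1$, that is, $q\equiv6\pmod{35}$. For each of the 24 values of $m^2$, exactly one square root satisfies $m^{6q-1}=(-1)^q$. Identifying $m$ with $m^{-1}$, we again lose 12 points. ∎

## References

- [AM] M. Abouzaid, C. Manolescu, *A sheaf-theoretic model for SL(2,ℂ) Floer homology*, J. Eur. Math. Soc. 22 (2020), 3641–3695.
- [Be] K. Behrend, *Donaldson–Thomas type invariants via microlocal geometry*, Ann. of Math. 170 (2009), 1307–1338.
- [Bo] H. Boden, *Nontriviality of the M-degree of the A-polynomial*, Proc. Amer. Math. Soc. 142 (2014), 2173–2177.
- [BC1] H. Boden, C. Curtis, *The SL₂(ℂ) Casson invariant for Seifert fibered homology spheres and surgeries on twist knots*, J. Knot Theory Ramifications 15 (2006), 813–837.
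- [BC2] H. Boden, C. Curtis, *The SL(2,ℂ) Casson invariant for knots and the Â-polynomial*, Canad. J. Math. 68 (2016), 3–23; arXiv:1411.5647.
- [Bu] V. Bussi, *Categorification of Lagrangian intersections on complex symplectic manifolds using perverse sheaves of vanishing cycles*, arXiv:1404.1329.
- [CCGLS] D. Cooper, M. Culler, H. Gillet, D. Long, P. Shalen, *Plane curves associated to character varieties of 3-manifolds*, Invent. Math. 118 (1994), 47–84.
- [CM] L. Côté, C. Manolescu, *A sheaf-theoretic SL(2,ℂ) Floer homology for knots*, arXiv:1811.07000.
- [CN] L. Côté, I. Neithalath, *On the sheaf-theoretic SL(2,ℂ) Casson–Lin invariant*, arXiv:1907.02593.
- [Cu] C. Curtis, *An intersection theory count of the SL₂(ℂ)-representations of the fundamental group of a 3-manifold*, Topology 40 (2001), 773–787; erratum, 42 (2003), 929.
- [De] R. Detcherry, *Small Seifert 3-manifolds with non-reduced SL₂(ℂ)-character scheme*, arXiv:2602.08760.
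- [HP] M. Heusener, J. Porti, *The scheme of characters in SL₂*, arXiv:2210.13888.
- [KM] M. Kapovich, J. Millson, *On representation varieties of 3-manifold groups*, Geom. Topol. 21 (2017), 1931–1968.
- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [LT] T. Le, A. Tran, *On the AJ conjecture for knots*, Indiana Univ. Math. J. 64 (2015), 1103–1151.
- [MM] J. Marché, G. Maurin, *Singular intersections of subgroups and character varieties*, arXiv:1406.2862.
- [Ma] D. Massey, *The Sebastiani–Thom isomorphism in the derived category*, Compositio Math. 125 (2001), 353–362.
- [Ne] I. Neithalath, *SL(2,ℂ) Floer cohomology for surgeries on some knots*, Michigan Math. J. 73 (2023), 925–950.
- [Ve] J.-L. Verdier, *Stratifications de Whitney et théorème de Bertini–Sard*, Invent. Math. 36 (1976), 295–312.
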